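\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{How Much Can Re-scattering Change The $\Delta I=1/2$ Rule\\
In K, D and B $\rightarrow\pi\pi$ Decays?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Re-scattering has been invoked to explain why the $\Delta I=1/2$ rule holds in $K\to\pi\pi$ and fails in $D,B\to\pi\pi$. For one channel its effect is given by the Omn\`es formula, but for coupled channels only the determinant of the Omn\`es matrix is known in closed form. Within the same dispersive framework we find the exact range of the amplitudes for any number of channels. The input is a bound $\theta(s)$ on the eigenphases of the scattering left out of a reference calculation. If $\theta<45^\circ$, the length of the vector of amplitudes obeys the one-channel bound, its rotation obeys a second dispersive bound, and two channels already fill the whole allowed region. The value $45^\circ$ cannot be raised. Above it, two-channel scattering confined to arbitrarily high energies can give the three ratios $R_{K,D,B}=|A_2/A_0|$ any values without changing the determinant. We also bound the effect of channels that re-scatter at the decay mass. Finally, we extend a recent two-channel limit on isoscalar CP violation in $D\to\pi\pi$ to any number of channels acting above 2 GeV.
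\end{abstract}

\maketitle

In $K\to\pi\pi$ decays the $I=0$ amplitude is about 22 times the $I=2$ amplitude. Short distance QCD supplies only part of this factor \cite{GL}. Lattice QCD now reproduces the full ratio \cite{lattice}, and the interaction of the two pions, attractive for $I=0$ and repulsive for $I=2$, has long been regarded as one ingredient of it \cite{Isgur,PP}. No such lattice result exists for $D$ and $B$ mesons, where many final states are open.

For $P=K,D,B$ the amplitudes have the common decomposition
\begin{eqnarray}
&&A^{-0}=\sqrt{3/2}\,A_2e^{i\delta_2},\qquad
A^{+-}=\sqrt{1/3}\,A_2e^{i\delta_2}+\sqrt{2/3}\,A_0e^{i\delta_0},\nonumber\\
&&A^{00}=\sqrt{2/3}\,A_2e^{i\delta_2}-\sqrt{1/3}\,A_0e^{i\delta_0},
\end{eqnarray}
and one defines $R_P=|A_2/A_0|$ and $\delta_P=\delta_0-\delta_2$. Guo, He and Li \cite{GHL} obtained $R_D=0.67\pm0.13$ and $R_B=1.11\pm0.20$ from the data of 2004. They attributed the contrast with $R_K$ to the wave function distortion of Ref.~\cite{Isgur}, which in a square well fades when the pions are fast. They ascribed the large phases, $\delta_D\simeq0.45\pi$ and $\delta_B\simeq0.30\pi$, to further channels, and held the magnitudes fixed when fitting them. This leaves open how much those channels can change $R_D$ and $R_B$, and through analyticity $R_K$ as well.

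Later work uses measured phase shifts in place of a potential. One channel is described by the Omn\`es function \cite{Omnes,PP}. Coupled channels require a matrix, which is computed numerically for two or three channels with an assumed high energy tail \cite{DGL}. The closest work to ours is that of Pich, Solomonidi and Vale Silva on $D\to\pi\pi,K\bar K$. They note that the determinant is the only function of this matrix for which they have an explicit solution independent of the inelasticity \cite{PSV1}. They use it to bound CP asymmetries, and describe the error of the two-channel hypothesis as difficult to estimate \cite{PSV2}. Unitarity constraints that allow more channels are known \cite{fixed}, but they relate amplitudes at a single energy. Here we solve the extremal problem for the dispersive solution itself, for any number $N$ of channels.

We work in the framework of Refs.~\cite{PP,PSV1,PSV2}. For each isospin and each CKM factor, the amplitudes form a vector $F(z)$ whose first component at $z=m_P^2$ is the $\pi\pi$ amplitude. It is analytic for ${\rm Im}\,z>0$, and on the real axis
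\begin{equation}
F(t)=[1+2iT(t)\sigma(t)]\,F(t)^*.\label{unit}
\end{equation}
Here $T$ is the S-wave scattering amplitude and $\sigma$ is the diagonal phase space matrix, with zero entries for closed channels. The weak vertex fixes the real vector $F(s_0)$ at a point $s_0$ below threshold. The distortion factor of Refs.~\cite{Isgur,GHL}, for a potential without bound states, is the case $N=1$ normalized at infinite energy. For a weak decay this framework is an assumption, since it omits left-hand cuts and involves a continuation off shell \cite{BCKO}. Our results are theorems about eq.~(\ref{unit}).

Let $\Omega(z)$ be a known invertible analytic matrix, real at $s_0$, which we call the reference. It may be built from elastic Omn\`es functions or from a numerical two-channel solution, and it may contain resonances and large phases. Put $F=\Omega X$. We write eq.~(\ref{unit}) as
\begin{equation}
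{\rm Im}\,X=M\,{\rm Re}\,X,\qquad\mbox{or}\qquad X=GX^*,\quad G=(1+iM)(1-iM)^{-1}.\label{rh}
\end{equation}
The real matrix $M(t)$ describes the scattering that the reference leaves out. It vanishes wherever the columns of $\Omega$ satisfy eq.~(\ref{unit}). For $\Omega=1$ it is the K-matrix times $\sigma$. We take $M$ to be H\"older continuous on the real line including infinity. We seek $X$ H\"older continuous in the closed half plane including infinity, so that $F$ has the asymptotic behavior of the reference. The dynamical input is a bound on the operator norm,
\begin{equation}
\|M(t)\|\le\tan\theta(t).\label{hyp}
\end{equation}
Thresholds may be unequal, and $M$ need not be symmetric. Below, $|X|^2=X^\dagger X$.

The angle $\theta$ has a simple meaning when $\sigma^{1/2}\Omega$ is a positive multiple of a unitary matrix $U$. We then call the reference balanced. Its S-matrix is $S_\Omega=UU^T$, and $G=U^\dagger SU^*$ is unitary, symmetric and similar to $SS_\Omega^{-1}$. Thus $M$ is symmetric, and eq.~(\ref{hyp}) says that the eigenvalues $e^{2i\delta}$ of $SS_\Omega^{-1}$ have $|\delta|\le\theta$. Conversely, every symmetric $M$ gives a unitary symmetric $S=UGU^T$.

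A unitary model can be turned into a balanced reference above any point $s_1$ beyond its thresholds, without changing its scattering below $s_1$. Indeed $\Gamma=\Omega^\dagger\sigma\Omega$ is real above $s_1$ by unitarity. Suppose that $\Gamma/{\rm tr}\,\Gamma$ is H\"older continuous and positive definite up to infinity. Spectral factorization \cite{GK} in the plane cut along $[s_1,\infty)$ gives a unique analytic invertible $W$ with $W^\dagger W=\Gamma/{\rm tr}\,\Gamma$ on both lips and $W(s_0)>0$. By uniqueness $W$ is real below $s_1$, so $\Omega W^{-1}$ is the required reference.

Existence of $X$ follows from a theorem of Gohberg and Krein \cite{GK}. If $G$ is H\"older continuous and $G+G^\dagger>0$, there are matrices $Y_\pm$ with $Y_+=GY_-$ which are analytic in the two half planes, and H\"older continuous and invertible in their closures. They are unique up to a common constant right factor. The condition holds for $\|M\|<1$, because $\xi=(1-iM)\eta$ gives ${\rm Re}\,\xi^\dagger G\xi=|\eta|^2-|M\eta|^2$. Normalize $Y_\pm(s_0)=1$. Since $G^*=G^{-1}$, uniqueness gives $Y_-=Y_+^*$ on the axis, so $Y\equiv Y_+$ solves eq.~(\ref{rh}). For any solution, $Y^{-1}X$ is bounded and real on the axis, and hence constant. Therefore
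\begin{equation}
X(z)=Y(z)\,c,\qquad c=X(s_0),
\end{equation}
and we set $|c|=1$. Note also that $(Y^T)^{-1}$ is the solution belonging to $-M^T$.

We first consider a point $s=m_P^2>s_0$ at which the reference has the correct scattering. It may lie on the cut, and $M$ may be nonzero on both sides of it. Define
\begin{equation}
k(t)=\frac{s-s_0}{\pi(t-s_0)(t-s)},\qquad
C_\theta=\{(u,v):\ |u|\le\pi/4,\ \cos2u\ge\cos2\theta\cosh2v\}.
\end{equation}
The oval $C_\theta$ is symmetric in both axes and extends to $|u|=\theta$ and $\tanh|v|=\tan\theta$. Let $u_+(v)$ be its upper boundary and put $du_+/dv=-\tan\phi$. Differentiating $\cos2u_+=\cos2\theta\cosh2v$ twice gives
\begin{equation}
d\phi/dv=2\cot2u_+\ge2\cot2\theta>0,\label{convex}
\end{equation}
so the oval is convex. Our main result is the following.

{\it Let $\theta(t)$ be piecewise continuous, with $\theta(t)\le\theta_0<\pi/4$ and $\Theta=\int\theta|k|\,dt<\infty$. Then, for every $N$, there is a real unit vector $c'\perp c$ such that
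\begin{equation}
X(s)=e^{a}(c\cos\psi+c'\sin\psi),\qquad
(a,\psi)=\int\big(u(t),v(t)\big)\,|k(t)|\,dt,\label{main}
\end{equation}
with $(u(t),v(t))\in C_{\theta(t)}$; for $N=1$ one has $\psi=0$. Conversely, for $N\ge2$ every vector of this form is a limit of values $X(s)$ obtained from symmetric traceless matrices $M$ that obey eq.~(\ref{hyp}) and act only in the plane of $c$ and $c'$.}

In particular $Y(s)$ is real, and
\begin{equation}
e^{-\Theta}\le|Y(s)c|\le e^{\Theta},\qquad
\angle\big(Y(s)c,\,c\big)\le\int{\rm artanh}(\tan\theta)\,|k|\,dt.\label{sv}
\end{equation}
All singular values of $Y(s)$ thus obey the one-channel bound, although the matrices $M(t)$ at different energies need not commute.

The proof begins with the length of $X$. Write $X=x+iy$ and consider the sum of squares $g=X^TX$, which is analytic. On the axis $X\ne0$ and $|y|\le\tan\theta\,|x|$. The latter inequality is equivalent to
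\begin{equation}
{\rm Re}\,g=|x|^2-|y|^2\ge\cos2\theta\,|X|^2.\label{reg}
\end{equation}
The harmonic function ${\rm Re}\,g$ is therefore positive on the boundary, and hence inside. So $a(z)=\frac12\ln g(z)$ is analytic and H\"older continuous, with $a(s_0)=0$. With $u={\rm Im}\,a$ it obeys
\begin{equation}
a(z)=\frac1\pi\int u(t)\left[\frac1{t-z}-\frac1{t-s_0}\right]dt.\label{omnes}
\end{equation}
Finiteness of $\Theta$ and continuity force $y(s)=0$. Thus $X(s)$ is real and $\ln|X(s)|=a(s)=\int uk\,dt$.

The direction of $X$ is carried by $n=e^{-a}X$, which satisfies $n^Tn=1$. Writing $n=p+iq$, we have $p^Tq=0$, $|p|=\cosh v$ and $|q|=\sinh v$ for some $v(z)\ge0$. Then
\begin{equation}
|X|^2=e^{2\,{\rm Re}\,a}\cosh2v,\label{norm}
\end{equation}
and eq.~(\ref{reg}) says precisely that $(u,v)\in C_\theta$ on the axis. We claim that any analytic, H\"older continuous $n$ with $n^Tn=1$ that is real at $s_0$ and $s$ satisfies
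\begin{equation}
\angle\big(n(s),n(s_0)\big)\le\int v\,|k|\,dt.\label{angle}
\end{equation}
This implies eq.~(\ref{main}), since reversing the sign of $u$ where $k<0$ and scaling $v$ down both preserve the oval.

To prove the claim, observe that for $N\ge2$
\begin{equation}
e^{v}=|p|+|q|=\max|(e+if)^Tn|,
\end{equation}
where the maximum is over real orthonormal pairs $e,f$. A phase can be absorbed by rotating the pair, so it suffices to maximize $e^Tp-f^Tq$, which gives the stated value. Each function $\ln|(e+if)^Tn(z)|$ is subharmonic. Hence $v$ lies below its Poisson integral,
\begin{equation}
v(t+i\epsilon)\le\frac\epsilon\pi\int\frac{v(t')\,dt'}{(t'-t)^2+\epsilon^2}.\label{poisson}
\end{equation}
The function $v$ is Lundin's extremal function restricted to the complex sphere, and the next step follows Baran's method for Bernstein inequalities \cite{Lundin}.

The points $s_0$ and $s$ divide the extended real line into two arcs: $I_1=(s_0,s)$, and $I_2$, which passes through infinity. Suppose first that $n$ is real on one of them. It then continues analytically across that arc, where $v(t+i\epsilon)=\epsilon|n'(t)|+o(\epsilon)$. Equation (\ref{poisson}) gives
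\begin{equation}
|n'(t)|\le\frac1\pi\int\frac{v(t')\,dt'}{(t'-t)^2}.
\end{equation}
Integrate over the arc. The left side becomes the length of a curve joining $n(s_0)$ to $n(s)$ on the unit sphere. On the right, $\int dt/(t'-t)^2=\pi|k(t')|$ for either arc. This proves eq.~(\ref{angle}) in the special case.

In general we split $n$ into two factors, each real on one arc. Let
\begin{equation}
M_1=(qp^T-pq^T)/|p|^2\ \ \mbox{on}\ I_1,\qquad M_1=0\ \ \mbox{on}\ I_2.
\end{equation}
This matrix is H\"older continuous because $q(s_0)=q(s)=0$. On $I_1$ it satisfies $M_1p=q$ and $\|M_1\|=\tanh v<1$. Let $O(z)$ be the matrix solution of eq.~(\ref{rh}) for $M_1$, with $O(s_0)=1$. Since $-M_1^T=M_1$, uniqueness gives $(O^T)^{-1}=O$. The vector $m=O^Tn$ therefore satisfies $m^Tm=1$. On $I_1$ it is real, because
\begin{equation}
m=({\rm Re}\,O)^T(1-iM_1)(1+iM_1)\,p=({\rm Re}\,O)^T(1+M_1^2)\,p.
\end{equation}
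On $I_2$ the matrix $O$ is real orthogonal, so $m$ has the same $v$ as $n$. The special case gives
\begin{equation}
\angle\big(m(s),n(s_0)\big)\le\int_{I_2}v|k|\,dt.
\end{equation}
Next consider the function $O(z)m(s)$. It has unit square, is real on $I_2$, and equals $m(s)$ at $s_0$ and $n(s)$ at $s$. On $I_1$ the ratio of the lengths of its imaginary and real parts is at most $\|M_1\|=\tanh v$. The special case now gives
\begin{equation}
\angle\big(n(s),m(s)\big)\le\int_{I_1}v|k|\,dt.
\end{equation}
The triangle inequality on the sphere completes the proof of eq.~(\ref{angle}).

For the converse, take smooth $(u,v)\in C_{\theta(t)}$ with compact support avoiding $s_0$ and $s$. Define $a(z)$ by eq.~(\ref{omnes}), define $\psi(z)$ by the same integral of $v$, and set $X=e^a(c\cos\psi+c'\sin\psi)$. This form is familiar from commutative matrix factorization \cite{Khrapkov}. We have $X^TX=e^{2a}$, and eq.~(\ref{norm}) holds on the axis, so $|y|\le\tan\theta\,|x|$ and $x\ne0$. With $\Pi$ the projector on the plane of $c$ and $c'$, put
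\begin{equation}
M=\frac{yx^T+xy^T-(x^Ty)\,\Pi}{|x|^2}.\label{build}
\end{equation}
This matrix is symmetric and traceless and satisfies $Mx=y$. Its eigenvalues in the plane are thus $\pm|y|/|x|$. It obeys eq.~(\ref{hyp}), and $X$ is its solution, with $(a(s),\psi(s))=\int(u,v)k\,dt$. The sign of $k$ is immaterial by the symmetry of the oval.

Any measurable choice of $(u,v)$ is a limit of such smooth ones in $L^1(|k|dt)$. To see this, shrink it by a factor $1-\epsilon$, restrict it to finitely many compact intervals away from $s_0$, $s$ and the jumps and zeros of $\theta$, and mollify. Convexity keeps the result inside the oval. This proves the converse.

For a balanced reference these examples are unitary and time reversal invariant, so those two principles cannot narrow the region (\ref{main}). For other references the region still contains $X(s)$, but unitarity may exclude part of it. Crossing symmetry is not imposed on the examples.

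We can now return to $R_P$. Let $w^T$ be the first row of $\Omega(s)$, and let a superscript $\Omega$ denote the prediction of the reference. The $\pi\pi$ amplitude ${\cal A}=w^TX(s)$ has the range
\begin{equation}
{\cal A}/{\cal A}^\Omega=e^a\left(\cos\psi+\frac{w^Tc'}{w^Tc}\,\sin\psi\right).\label{excl}
\end{equation}
Suppose that $M=0$ below some $s_1>s$ and that $\theta$ is constant above it. By convexity the region is then a rescaled oval,
\begin{equation}
(a,\psi)\in L\,C_\theta,\qquad L=\frac1\pi\ln\frac{s_1-s_0}{s_1-s}.\label{L}
\end{equation}
Table \ref{table1} gives its size in two cases.

\begin{table}[htb]
\caption{Largest factor $e^{\theta L}$ in the length of $X$, and largest rotation $L\,{\rm artanh}(\tan\theta)$, for $s_0=m_\pi^2$ and any $N\ge2$.}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $L$ & $\theta=15^\circ$ & $\theta=30^\circ$ & $\theta=40^\circ$ & $\theta\to45^\circ$\\
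\hline\hline
$K$, $s_1=4m_K^2$ & 0.085 & $1.02,\ 1^\circ$ & $1.05,\ 3^\circ$ & $1.06,\ 6^\circ$ & 1.07, any angle\\
\hline
$D$, $s_1=4$ GeV$^2$ & 0.646 & $1.18,\ 10^\circ$ & $1.40,\ 24^\circ$ & $1.57,\ 45^\circ$ & 1.66, any angle\\
\hline
\end{tabular}
\label{table1}
\end{table}

In the picture of Refs.~\cite{Isgur,GHL} the weak vertex creates only two pions and the reference is elastic. Then $w\propto c$, and eq.~(\ref{excl}) reduces to $e^a\cos\psi$. Its maximum is $e^{\theta L}$. To find the minimum we follow the boundary $a=-Lu_+(v)$, $\psi=Lv$, along which
\begin{equation}
\frac{d}{dv}\big(-Lu_++\ln\cos Lv\big)=L(\tan\phi-\tan Lv).
\end{equation}
If $L\tan2\theta\le2$, eq.~(\ref{convex}) gives $Lv\le\phi<\pi/2$ for $v\ge0$. The derivative is then nonnegative and the minimum is $e^{-\theta L}$. When each isospin obeys the same bound, the exact range is therefore
\begin{equation}
e^{-2\theta L}\le R_P/R_P^\Omega\le e^{2\theta L}\qquad(L\tan2\theta\le2).\label{RP}
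\end{equation}
For the kaon this covers all $\theta\le43^\circ$, and any number of channels above $K\bar K$ threshold then changes $R_K$ by less than $14\%$. If $L\tan2\theta>2$, the derivative is negative at small $v$, and two channels can suppress the amplitude more than one can. The closure of the range contains zero exactly when $L\,{\rm artanh}(\tan\theta)\ge\pi/2$.

One might expect these bounds to weaken gradually beyond $45^\circ$, since the subtraction at $s_0$ suppresses high energies. In fact no bound survives.

{\it Let $N=2$ and $\pi/4<\theta_0<\pi/2$. Let $J$ be any bounded interval above $m_B^2$, and let $X_K,X_D,X_B$ be any nonzero real vectors. There is a smooth symmetric traceless $M$, supported in $J$ and with $\|M\|\le\tan\theta_0$, for which $Y$ exists and is unique, $\det Y=1$, and $Y(m_P^2)c=X_P$ for $P=K,D,B$.}

To construct it, fix $v_0$ by $\cosh2v_0=1/|\cos2\theta_0|$ and choose smooth functions $u,v$ that vanish below $J$. As $t$ crosses $J$, let $v$ first rise to $v_0$, then $u$ rise to $4\pi$, and then $v$ return to zero. Above $J$ keep $u=4\pi$ and $v=0$. Define $a$ and $\psi$ from $u$ and $v$ as before. Then $\psi$ and $z^4e^a$ are analytic at infinity, and the latter is nonzero there. Let ${\cal R}(\psi)$ be the rotation matrix and $b(z)$ a real vector polynomial of degree four, and set
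\begin{equation}
X(z)=e^{a(z)}\,{\cal R}(\psi(z))\,b(z).
\end{equation}
The values required at $z_j=s_0,m_K^2,m_D^2,m_B^2$ fix $b(z)=b_3(z)+b_4\prod_j(z-z_j)$ up to the vector $b_4$, where $b_3$ has degree at most three. The two components of $b$ have a common zero only if $b_4$ lies on the algebraic curve $-b_3(z)/\prod_j(z-z_j)$. We choose a real $b_4\ne0$ off this curve. Then $X$ is bounded and has no zero, even at infinity. On the axis,
\begin{equation}
\frac{|x|^2-|y|^2}{|X|^2}=\frac{\cos2u}{\cosh2v}\ge\cos2\theta_0,
\end{equation}
and $X$ is real outside $J$. Equation (\ref{build}) gives an $M$ with the stated support and norm, and with $\det G=1$.

It remains to show that the solution is unique. For any other solution $Z$, the function $\det(X,Z)$ is bounded and real on the axis, and hence constant. If $Z(s_0)=0$, the constant vanishes and $Z=hX$. Here $h$ is analytic, bounded and real on the axis, so $h=h(s_0)=0$. On the other hand, the solutions of eq.~(\ref{rh}) form a real space of dimension at least $N$ plus the winding number of $\det G$ \cite{Vekua}, which here is two. Every real value at $s_0$ is thus taken exactly once. Hence $Y$ exists, and its determinant is the constant 1.

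With a reference balanced on $J$, a unitary change of the S-matrix far above the $B$ mass can therefore create or destroy the $\Delta I=1/2$ rule for each meson separately. It leaves all lower energy scattering and the determinant untouched. The eigenphases needed do not depend on the vectors $X_P$. For one channel, by contrast, the effect is at most a factor $\exp(\theta_0\int_J|k|dt)$, which tends to 1 as $J$ recedes. The examples are tuned, and we do not suggest that QCD realizes them. They show that a bound on the eigenphases guarantees decoupling below $45^\circ$ and fails to do so above it.

We now turn to the situation relevant to the phases $\delta_D$ and $\delta_B$, in which the omitted scattering acts at the decay mass itself. Even for one channel a bound then needs some smoothness, because a jump in the phase makes the Omn\`es function singular. We measure smoothness by $G^{-1}(dG/dt)/2i$, the time delay matrix \cite{Smith} of the omitted scattering in the variable $t$.

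{\it Let $M=0$ below $s_1$ and $\|M\|\le\tan\theta_0$ above it, with $\theta_0<\pi/4$ and $s_0<s_1\le s-r$. In the window $|t-s|\le r$ let $M$ be symmetric and $\|dG/dt\|\le2\tau$, where $\tau r\le\pi/4$. Then, for every $N$,
\begin{equation}
\frac1\Lambda\le|X(s)|\le\Lambda,\qquad
\Lambda=\frac{e^{2\tau r/\pi}}{\sqrt{\cos2\theta_0}}
\left[\frac{(s-s_1)(s+r-s_0)^2}{(s_1-s_0)\,r^2}\right]^{\theta_0/\pi}.\label{window}
\end{equation}}

To prove this, let $E=\exp[i\arctan M(s)]$ and $Z=E^{-1}X$, so that $|Z|=|X|$. In the window $Z=\tilde GZ^*$, where $\tilde G=E^{-1}GE^{-1}$ is unitary and symmetric, and $\tilde G(s)=1$. Suppose $\tilde G(t)\xi=e^{2i\delta}\xi$ with $|\xi|=1$ and $|\delta|\le\pi/2$. As $t'$ goes from $s$ to $t$, the curve $\tilde G(t')\xi$ joins two points at spherical distance $2|\delta|$ and has length at most $2\tau|t-s|$. Hence $|\delta|\le\tau|t-s|$. In a real orthonormal eigenbasis of $\tilde G$ one has $Z^TZ=\sum_j|Z_j|^2e^{2i\delta_j}$. Inside the window this sum is nonzero, and its phase $2\tilde u$ satisfies $|\tilde u|\le\tau|t-s|$.

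Put $\tilde a(z)=\pi^{-1}\int_{s-r}^{s+r}\tilde u\,dt/(t-z)$. The function $h=e^{-2\tilde a}Z^TZ$ is real in the window, so it extends by reflection to the disc $|z-s|<r$. Therefore $\ln|h(s)|\le\langle\ln|h|\rangle$, where the average is over the upper semicircle of radius $\rho<r$ about $s$. The average of ${\rm Re}\,(t-z)^{-1}$ is $(t-s)^{-1}$ for $|t-s|>\rho$ and zero otherwise. Since $Z(s)$ is real and $|Z^TZ|\le|X|^2$,
\begin{equation}
\ln|X(s)|\le\frac1\pi\int_{s-\rho}^{s+\rho}\frac{\tilde u\,dt}{t-s}+\langle\ln|X|\rangle
\le\frac{2\tau\rho}\pi+\langle{\rm Re}\,a\rangle-\frac12\ln\cos2\theta_0.
\end{equation}
The last step uses eq.~(\ref{norm}) and $\cosh2v\le1/\cos2\theta_0$, which extends into the half plane by eq.~(\ref{poisson}). Neither of these, nor eq.~(\ref{omnes}), requires $M(s)=0$. From eq.~(\ref{omnes}),
\begin{equation}
\langle{\rm Re}\,a\rangle\le\frac{\theta_0}\pi\int_{s_1}^\infty
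\left|\frac{{\bf 1}_{|t-s|>\rho}}{t-s}-\frac1{t-s_0}\right|dt
=\frac{\theta_0}\pi\ln\frac{(s-s_1)(s+\rho-s_0)^2}{(s_1-s_0)\,\rho^2}.
\end{equation}
Letting $\rho\to r$ gives the upper bound. The matrix $-M^T$ satisfies the same hypotheses, so $1=[(Y^T)^{-1}c]^T\,Yc\le\Lambda|Yc|$ at $s$. This is the lower bound.

As an illustration take $\theta_0=\tau r=30^\circ$, $r=s/2$, $s_1=1$ GeV$^2$ and $s_0\simeq0$. Then $\Lambda\simeq3.3$ for the $D$ and $4.9$ for the $B$. If $w\propto c$ and the reference describes $I=2$ correctly, it follows that $R_P\ge R_P^\Omega/\Lambda$ for any number of isoscalar channels. For comparison, reducing the factorization values $0.75$ and $0.84$ of Ref.~\cite{GHL} to $1/22$ takes a factor above 16.

We do not claim that the prefactor in eq.~(\ref{window}) is optimal, but the growth $s^{\theta_0/\pi}$ at fixed $r/s$ is. A single channel whose phase is a constant $\delta$ from $s_1$ to far beyond $s$ has $\tau=0$ and $|X(s)|\to[(s-s_1)/(s_1-s_0)]^{-\delta/\pi}$. A short interaction time at the decay mass is thus not enough to leave the magnitudes unchanged. If the phase differences fitted in Ref.~\cite{GHL} persisted from 1 GeV$^2$ upward, they would multiply $R_D$ by 1.5 and $R_B$ by 2.7.

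When the omitted scattering is weak, we can also bound each amplitude and its phase, without assuming that $M$ is symmetric. For any $\kappa>0$ let
\begin{equation}
\omega(z)=\frac{z-s_0}{z-s_0+i\kappa(s-z)},\qquad
\varepsilon(t)=\frac{\|M(t)-\omega(t)M(s)\|}{1-\|M(s)\|}.
\end{equation}
In the upper half plane $|\omega|\le1$, with $\omega(s_0)=0$ and $\omega(s)=1$. The analytic function $Z=[1+i\omega M(s)]^{-1}X$ satisfies $|Z-x|\le\varepsilon|x|$ on the axis. If $\sup\varepsilon<1/\sqrt2$, which always holds for $\|M\|\le1/4$, then $Z\ne0$ and $|{\rm Im}\,Z|\le\varepsilon|Z|$. These are the only boundary properties used to derive eq.~(\ref{main}). Hence
\begin{equation}
X(s)=[1+iM(s)]\,Z(s),
\end{equation}
where $Z(s)$ lies in the region (\ref{main}) with $\sin\theta=\varepsilon$. The integral $\Theta$ converges because $\varepsilon$ is H\"older continuous and vanishes at $s_0$ and $s$.

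Our last application concerns CP violation. For the part of the $D^0\to\pi^+\pi^-$ asymmetry due to two interfering $I=0$ amplitudes, Ref.~\cite{PSV2} finds $|a_{CP}^{0/0}|\lesssim2.7\times10^{-4}$. The derivation uses the measured rates, large-$N_c$ weak vertices for $\pi\pi$ and $K\bar K$, and two-channel unitarity at $m_D^2$. The limit is proportional to the modulus of the determinant of the two-channel matrix $\Omega^{(2)}$, which is computed from data up to 2 GeV and an assumed tail.

Keep those inputs, and take a reference whose first two rows are $(\Omega^{(2)},0)$. Allow any number of further channels to scatter into $\pi\pi$ and $K\bar K$ above 2 GeV, subject to eq.~(\ref{hyp}). At $m_D^2$ this replaces $\Omega^{(2)}$ by $\Omega^{(2)}Y^{(2)}$, where $Y^{(2)}$ is the upper left $2\times2$ block of $Y$. The block is real, so two-channel unitarity is preserved there. By eq.~(\ref{sv}), $|\det Y^{(2)}|\le e^{2\theta L}$, and a common phase $\theta$ in all channels approaches equality. Hence
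\begin{equation}
|a_{CP}^{0/0}|\lesssim2.7\times10^{-4}\,e^{2\theta L}<7.5\times10^{-4}\qquad(\theta<45^\circ).
\end{equation}
This is about a third of the central value of the measured asymmetry, $(23.2\pm6.1)\times10^{-4}$ \cite{LHCb}. The limit does not cover four-pion re-scattering below 2 GeV, direct weak production of the added channels, or interference between $I=0$ and $I=2$.

To summarize, we have found the exact range, eq.~(\ref{main}), over which omitted re-scattering can move the amplitudes of $K,D,B\to\pi\pi$ when the reference is correct at the decay mass. It is the same for every $N\ge2$ and is given by one-dimensional integrals. Scattering at the decay mass is controlled by eq.~(\ref{window}). Both results require the omitted eigenphases to stay below $45^\circ$, and above that value the three ratios $R_P$ can be anything. The explanation of Ref.~\cite{GHL} therefore needs a condition on the inelastic channels, and eq.~(\ref{hyp}) supplies one whose threshold is optimal. We have not determined $\theta$ from data. Doing so for a given reference would turn these bounds into error bars on its predictions.

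\end{document}
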